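\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{The Consistency Strength of the Ultrapower Axiom with a Failure of GCH at a Measurable Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{claim}[definition]{Claim}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\ro}{\mathbb{R}}
\newcommand{\no}{\mathbb{N}}
\newcommand{\ko}{\mathbb{K}}
\newcommand{\yo}{\mathbb{Y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
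\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Ultrapower Axiom, together with the failure of GCH at a measurable cardinal, is equiconsistent with the existence of a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$. The previous upper bound, due to Ben-Neria and Kaplan, was a $(\kappa+2)$-strong cardinal. The proof gives a forcing which, over any model of GCH with a suitable embedding, increases $2^\kappa$ and makes every $\sigma$-complete ultrafilter on $\kappa$ equivalent to a finite power of one normal measure. The forcing uses no fine structure.
\end{abstract}

\section{Introduction}

Goldberg's Ultrapower Axiom (UA) is a comparison principle for $\sigma$-complete ultrafilters, abstracted from the theory of canonical inner models. In the presence of very large cardinals it governs cardinal arithmetic: it implies that GCH holds from the least supercompact cardinal on (see \cite{Goldberg}). Its simplest nontrivial model is $L[U]$, where, by Kunen \cite{Kunen70}, every $\sigma$-complete ultrafilter is equivalent to a finite power of the normal measure. Following \cite{BK}, we call a model with this property \emph{Kunen-like}.

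At a measurable cardinal, the structure of the ultrafilters has much less influence on the continuum function. By work of Mitchell \cite{Mitchell}, Woodin (see \cite{Cummings}) and Gitik \cite{Gitik}, the existence of a measurable $\kappa$ with $2^\kappa>\kappa^+$ is equiconsistent with $o(\kappa)=\kappa^{++}$. Starting from a $(\kappa+2)$-strong cardinal, Friedman and Magidor \cite{FM} showed that such a $\kappa$ can have a unique normal measure. Ben-Neria and Gitik \cite{BG} obtained the same conclusion from $o(\kappa)=\kappa^{++}$. These results concern normal measures only. Ben-Neria and Kaplan \cite{BK} then controlled all the $\sigma$-complete ultrafilters and produced a Kunen-like model of $2^\kappa=\kappa^{++}$. Their ground model is a fine structural model with a $(\kappa+2)$-strong cardinal.

This leaves open the exact strength of UA with a failure of GCH at a measurable cardinal. There is a real obstacle at the level of $o(\kappa)=\kappa^{++}$. There, the restriction of a normal ultrapower embedding to the core model has to be an infinite iteration, so the ultrafilters cannot be classified by finite iterations of the core model. Moreover, the models at this level are built by iterating Prikry-type forcings, and such iterations tend to create non-normal ultrafilters which violate UA (see \cite{BenGol}). We show that UA nevertheless costs nothing in consistency strength.

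\begin{theorem}\label{Thm:Equi}
The following are equiconsistent over {\rm ZFC}.
\begin{enumerate}
\item There is a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$.
\item {\rm UA} holds and there is a measurable cardinal $\kappa$ with $2^\kappa>\kappa^+$.
\item The universe is Kunen-like, and its measurable cardinal $\kappa$ satisfies $2^\kappa=\kappa^{++}$.
\end{enumerate}
\end{theorem}

We derive this from a forcing theorem in which the ground model need not be canonical and need not satisfy UA.

\begin{theorem}\label{Thm:Main}
Assume {\rm GCH}. Let $j\colon V\to M$ be a definable elementary embedding with critical point $\kappa$ such that ${}^\kappa M\subseteq M$. Let $\lambda$ be a cardinal with $\cf(\lambda)>\kappa$ such that $\lambda=j(f)(\kappa)$ for some $f\colon\kappa\to\kappa$. Then there is a set-generic extension, preserving the cardinals $\geq\kappa$, in which $2^\kappa=\lambda$ and $\kappa$ carries a normal measure $W$ such that every $\sigma$-complete ultrafilter on $\kappa$ is Rudin--Keisler equivalent to $W^n$ for some $n<\omega$.
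\end{theorem}

The forcing adds, at many cardinals, generic lists of forbidden sequences, together with \emph{keys}, which are long sequences whose initial segments eventually avoid the lists. An ultrapower of the extension must contain keys for its own lists. We arrange that the required keys exist in the extension only when the ultrapower is a finite iterate of the intended one. One kind of key determines the normal measure derived from the embedding, and with it a list of a second kind. The keys for that second list determine the rest of the extender and the generic object at the critical point. Nonreflecting stationary sets exclude most of the other possible critical points.

Several ingredients come from earlier work. Nonstationary support iterations, and the use of coding to make a generic unique, are due to Friedman and Magidor \cite{FM}; see also \cite{KaplanNumber}. We increase $2^\kappa$ by a Silver-type version of Kanamori's perfect set forcing \cite{Kanamori}, and lift through it by the method of Friedman and Thompson \cite{FT}. Some of our coordinates have full support. As in Kaplan's discrete products \cite{KaplanDiscrete}, they are closed enough for fusion, and their generics in an ultrapower are generated by the image of the generic filter. Adding an obstruction together with an object that removes it, in one closed forcing, goes back to Kunen \cite{Kunen78}.

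The paper is organized as follows.
\begin{itemize}
\item Section \ref{Sec:Background} recalls UA and states the results that we quote.
\item Section \ref{Sec:Blocks} introduces the three posets from which the forcing is built.
\item Section \ref{Sec:Forcing} defines the forcing and proves its fusion properties.
\item Section \ref{Sec:Lift} lifts $j$ and constructs $W$.
\item Section \ref{Sec:Keys} determines which keys exist in the extension.
\item Section \ref{Sec:Classification} classifies the ultrafilters and proves Theorems \ref{Thm:Main} and \ref{Thm:Equi}.
\end{itemize}

We write $p\geq q$ when $p$ is the stronger condition. A filter is \emph{generated} by a subset if each of its members has an extension in that subset. The ultrapower embedding of an ultrafilter $D$ is $j_D$, and $W^0$ is a principal ultrafilter.

\section{UA and Kunen-like models}\label{Sec:Background}

The Ultrapower Axiom says that any two ultrapower embeddings $j_0\colon V\to M_0$ and $j_1\colon V\to M_1$ by $\sigma$-complete ultrafilters can be completed to a commuting square by internal ultrapower embeddings $M_0\to N$ and $M_1\to N$. The universe is \emph{Kunen-like} if there is a normal measure $W$ such that every $\sigma$-complete ultrafilter is Rudin--Keisler equivalent to some $W^n$. This implies UA, because for $m\leq n$ the embedding $j_{W^n}$ is $j_{W^m}$ followed by an internal ultrapower.

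The following three theorems are used only to deduce Theorem \ref{Thm:Equi} from Theorem \ref{Thm:Main}. Here $K$ is the core model below a strong cardinal.

\begin{theorem}[Mitchell \cite{Mitchell}]\label{Thm:Mitchell}
If {\rm GCH} fails at a measurable cardinal, then some inner model has a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$.
\end{theorem}

\begin{theorem}[Gitik \cite{Gitik}; see also \cite{Cummings}]\label{Thm:Gitik}
Assume $V=K$ and $o(\kappa)=\kappa^{++}$. In some set-generic extension, {\rm GCH} holds and there is a definable $j\colon V\to M$ with critical point $\kappa$, such that ${}^\kappa M\subseteq M$ and $j(f)(\kappa)=\kappa^{++}$ for some $f\colon\kappa\to\kappa$.
\end{theorem}

\begin{theorem}[see \cite{Zeman,Schindler}]\label{Thm:Core}
Assume there is no inner model with a strong cardinal. Then $K$ is unchanged by set forcing, and for every $\sigma$-complete ultrafilter $D$, the map $j_D\uhr K$ is the embedding of a normal iteration of $K$.
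\end{theorem}

\begin{lemma}\label{Lem:OnKappa}
Assume there is no inner model with a strong cardinal, and that $\kappa$ is the largest measurable cardinal of $K$. Then every $\sigma$-complete ultrafilter is Rudin--Keisler equivalent to one on $\kappa$.
\end{lemma}

\begin{proof}
Let $D$ be a $\sigma$-complete ultrafilter on an ordinal. All generators of the iteration $j_D\uhr K$ lie below $j_D(\kappa)$. Hence $[\mathrm{id}]_D=j_D(F)(a)$ for some $F\in K$ and some finite $a\subseteq j_D(\kappa)$. The ultrafilter on $[\kappa]^{<\omega}$ derived from $j_D$ and $a$ is equivalent to $D$.
\end{proof}

\section{Records and keys}\label{Sec:Blocks}

A \emph{node} is a sequence of ordinals. Each condition in the posets below contains a \emph{record}, which is a sequence of some length $\delta+1$. We call $\delta$ the \emph{height} of the condition. Stronger conditions have end-extending records. The entries $0$ and $\emptyset$ are called \emph{blank}, and the first entry of a record is always blank.

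\begin{definition}
Let $\mu$ and $\theta$ be regular uncountable cardinals.
\begin{enumerate}
\item $\no(\mu)$ consists of the records $s\colon\delta+1\to2$, $\delta<\mu$, such that $s^{-1}(1)\cap\eta$ is nonstationary in $\eta$ whenever $\eta\leq\delta$ has uncountable cofinality.
\item $\ko(\theta)$ consists of pairs $(c,u)$. Here $c=\la Z_\zeta:\zeta\leq\delta\ra$ is a record with $\delta<\theta$, $Z_\zeta\subseteq{}^\zeta\theta$ and $|Z_\zeta|<\theta$, and $u$ is either the symbol $*$ or a node in ${}^\delta\theta$. We put $(c',u')\geq(c,u)$ if $c'$ end-extends $c$ and, in case $u\neq *$, $u'$ is a node extending $u$ and $u'\uhr\zeta\notin Z'_\zeta$ for all $\zeta\in(\delta,\delta']$.
\end{enumerate}
\end{definition}

Thus $\no(\mu)$ adds a nonreflecting subset of $\mu$, and $\ko(\theta)$ adds a sequence $\la Z_\zeta:\zeta<\theta\ra$ and a \emph{key} $x\in{}^\theta\theta$ with $x\uhr\zeta\notin Z_\zeta$ for all large $\zeta$.

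\begin{remark}\label{Rem:Escape}
If $(c,u)\in\ko(\theta)$, $u\neq*$, and $c'$ end-extends $c$, then $(c',u')\geq(c,u)$ for some $u'$. Indeed, continue $u$ with a constant value which occurs in no node listed in $c'$.
\end{remark}

For the third poset, let $\alpha$ be inaccessible with $2^\alpha=\alpha^+$. Let $A$ be a transitive set which contains $\alpha$ and is closed under pairing. We use the following terminology.
\begin{itemize}
\item A \emph{place} is a pair $(\xi,z)$ with $\xi<\alpha$, $\cf(\xi)=\omega$ and $z\in A$. The poset $\yo$ consists of the partial functions $y$ from places to $2$ such that $|y|\leq\alpha$ and each \emph{column} $y_z=y(\cdot,z)$ has a nonstationary domain.
\item An \emph{index} is either a \emph{vertex} $z\in A$, or a triple $(\xi,z,v)$ where $(\xi,z)$ is a place and $v<2$. The two kinds are regarded as disjoint. We say that $y$ \emph{refutes} $(\xi,z,v)$ if $y(\xi,z)=1-v$. Vertices are never refuted.
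\item A \emph{fact} is a triple $(\ell,d,d')$, consisting of a \emph{label} and two indices, of one of two forms. The first is $(\varphi,z,z')$, where $\varphi$ is a formula with constants for the ordinals $\leq\alpha$ and $(A,\in)\models\varphi(z,z')$. The second is $((\xi,v),z,(\xi,z,v))$.
\item A \emph{pattern} of length $\zeta$ is a triple $(\ell,u,u')$, where $\ell$ is a label and $u,u'\in{}^\zeta(\alpha^+)$. Restrictions and unions of patterns are taken in the last two coordinates.
\end{itemize}

\begin{definition}\label{Def:Q}
A condition of height $\delta<\alpha^+$ in $\qo(\alpha,A)$ is a tuple $q=(y,s,c,b)$ such that:
\begin{enumerate}
\item $y\in\yo$, and $s\in\no(\alpha^+)$ has height $\delta$.
\item $c=\la Z_\zeta:\zeta\leq\delta\ra$, where $Z_\zeta$ is a set of at most $\alpha$ patterns of length $\zeta$.
\item $b$ is an injection from a set of at most $\alpha$ indices into ${}^\delta(\alpha^+)$.
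\end{enumerate}
Its record is $(s,c)$. We put $q'\geq q$ if $y'\supseteq y$, the record is end-extended, and the following hold for all $d,d'\in\dom(b)$ which are not refuted by $y'$:
\begin{enumerate}
\item[(a)] $d\in\dom(b')$ and $b'(d)\supseteq b(d)$.
\item[(b)] If $(\ell,d,d')$ is a fact, then $(\ell,b'(d),b'(d'))\uhr\zeta\notin Z'_\zeta$ for all $\zeta\in(\delta,\delta']$.
\end{enumerate}
The extension is \emph{pure} if (a) and (b) hold for all $d,d'\in\dom(b)$, refuted or not.
\end{definition}

Conditions which differ only at refuted indices are equivalent. If $\sigma\in\yo$ is compatible with $y$, then $q[\sigma]$ denotes $(y\cup\sigma,s,c,b)$.

A generic filter gives a total function $y$ on the places and a record of length $\alpha^+$. An index is \emph{true} if this $y$ does not refute it, and a fact is \emph{true} if both of its indices are. Each true index $d$ receives a \emph{key} $b_d\colon\alpha^+\to\alpha^+$, and distinct true indices receive distinct keys. For a true fact, $(\ell,b_d,b_{d'})\uhr\zeta\notin Z_\zeta$ for all large $\zeta$.

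The \emph{limit} of an increasing sequence in one of these posets is obtained by taking unions in every component and, if the heights are not eventually constant, adding a blank \emph{new top entry} to the record. In $\qo(\alpha,A)$ we discard the indices refuted by the union of the functions $y$. For a sequence of pure extensions we may keep them, and we then speak of the \emph{pure limit}. A sequence is \emph{continuous} if limits are taken at limit stages. A condition is \emph{plain} if its $\no$-record, when it has one, ends with $0$. Plain conditions are dense.

\begin{lemma}\label{Lem:Limits}
The limit of an increasing $\omega$-sequence is an upper bound of it. The same holds for a continuous sequence of plain conditions of length less than $\mu$, $\theta$ or $\alpha$, respectively. For pure extensions and pure limits, length $\alpha$ is also allowed, provided that the union of the functions $y$ belongs to $\yo$.
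\end{lemma}

\begin{proof}
Only nonreflection at the new height needs checking. If this height has uncountable cofinality, then the earlier heights form a club in it on which $s$ vanishes.
\end{proof}

Say that $(c,u)\in\ko(\theta)$, of height $\delta$, \emph{agrees} with the generic objects if $c$ is an initial segment of the generic record and, in case $u\neq*$, we have $u\subseteq x$ and $x\uhr\zeta\notin Z_\zeta$ for all $\zeta>\delta$. Similarly, $q\in\qo(\alpha,A)$ agrees with the generic objects if its $y$, its record and its nodes at true indices are contained in the generic ones, and $(\ell,b_d,b_{d'})\uhr\zeta\notin Z_\zeta$ for all $\zeta>\delta$ and all true facts with $d,d'\in\dom(b)$.

\begin{lemma}\label{Lem:Agree}
A condition belongs to the generic filter if and only if it agrees with the generic objects.
\end{lemma}

\begin{proof}
We treat $\qo(\alpha,A)$; the case of $\ko(\theta)$ is simpler. Members of the filter clearly agree. Suppose that $r$ forces that $q$ agrees but is not in the filter. We may assume that $r$ is at least as tall as $q$, that $\dom(y^r)\supseteq\dom(y^q)$, and that $\dom(b^r)\supseteq\dom(b^q)$. Since $r\not\geq q$, clause (a) or (b) fails for an index or a fact which $r$ does not refute. At most one index involved is not a vertex. Extend $y^r$ so as to make it true. The resulting condition forces that $q$ does not agree, a contradiction.
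\end{proof}

\begin{lemma}\label{Lem:QFusion}
Let $q\in\qo(\alpha,A)$, and let $O_\nu$, $\nu<\alpha$, be dense open sets. There are $q^*\geq q$, a continuous increasing sequence $\la\nu_i:i<\alpha\ra$ in $\alpha$, and a continuous increasing sequence $\la X_i:i<\alpha\ra$ in $[A]^{<\alpha}$ with the following property. If $E_i$ is the set of places in $(\nu_i+1)\times X_i$, and $\sigma\colon E_i\to2$ is compatible with $y^{q^*}$, then $q^*[\sigma]\in O_{\nu_i}$.
\end{lemma}

\begin{proof}
First, every condition $q$ has a plain pure extension in any given dense open set. To see this, take a plain $r\geq q$ in the set which is taller than $q$. For each $d\in\dom(b^q)$ refuted by $r$, redefine $b^r(d)$ to be $b^q(d)$ followed by a constant value which occurs in no node of $r$. The result is equivalent to $r$ and purely extends $q$.

We build a sequence $\la q_i:i<\alpha\ra$ of plain conditions above $q$, using pure extensions and pure limits. At stage $i$, list the fewer than $\alpha$ functions $\sigma\colon E_i\to2$ compatible with $y^{q_i}$. For each of them in turn, add $\sigma$ to the current condition, take a plain pure extension in $O_{\nu_i}$, and then delete the places of $E_i\setminus\dom(y^{q_i})$. This gives $q_{i+1}$, whose $y$ has the same restriction to $E_i$ as that of $q_i$.

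Choose the sets $X_i$ by bookkeeping, so that their union contains every $z$ whose column is nonempty in some $q_i$. For each $i$ and $z$, fix a club $C_{i,z}$ disjoint from the domain of column $z$ of $q_i$. Choose $\nu_{i+1}>\nu_i$ in all the $C_{i',z}$ with $i'\leq i+1$ and $z\in X_{i+1}$.

If $z\in X_{i_0+1}$ and $i>i_0$, then $(\nu_i,z)\notin\dom(y^{q_i})$. This holds by choice for successor $i$, and by closure of the clubs for limit $i$. If $(\nu_i,z)$ is a place, then it belongs to $E_i$, so it is never added later. Hence $\bigcup_i y^{q_i}\in\yo$, and the pure limit $q^*$ is as required.
\end{proof}

\begin{corollary}\label{Cor:Q}
The poset $\qo(\alpha,A)$ has the following properties.
\begin{enumerate}
\item It adds no sequences of ordinals of length less than $\alpha$, is $\alpha^{++}$-c.c., and preserves $\alpha^+$.
\item For every $\alpha$-sequence $w$ of ordinals in the extension, the ground model contains a sequence $\la z_i:i<\alpha\ra$ of vertices and a set $T$ of size $\alpha$ such that
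\[ w(\nu)=\eta\iff\exists\sigma\ \bigl[(\sigma,\nu,\eta)\in T\ \wedge\ \forall(\xi,i)\in\dom(\sigma)\ \ \sigma(\xi,i)=y(\xi,z_i)\bigr]. \]
Here $\sigma$ ranges over partial functions from $\alpha\times\alpha$ to $2$ of size less than $\alpha$. If $w\in{}^\alpha2$, then we may take $T\in H(\alpha^+)$.
\item No column of the generic $y$ belongs to the model generated by the other columns. In particular, the columns are distinct.
\item Every ground model subset of $\alpha$ is coded by a node in some entry of the generic record.
\end{enumerate}
\end{corollary}

\begin{proof}
Distributivity follows from Lemma \ref{Lem:Limits}. For (2), apply Lemma \ref{Lem:QFusion} to the sets of conditions deciding $\dot w\uhr\nu$, and enumerate $\bigcup_iX_i$. If $q^*$ is in the generic filter, then so is each $q^*[y\uhr E_i]$, by Lemma \ref{Lem:Agree}. This also shows that $\alpha^+$ is preserved.

By a $\Delta$-system argument, among any $\alpha^{++}$ conditions there are two with the same record whose functions $y$ and $b$ are compatible. Take their union, add one blank level, and extend the nodes by distinct values. This is a common extension.

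Clause (3) holds because $y$ is $\yo$-generic and $\yo$ factors as a product over any partition of $A$ into two sets. Clause (4) holds by density.
\end{proof}

\section{The forcing}\label{Sec:Forcing}

Fix $j$, $\kappa$, $\lambda$ and $f$ as in Theorem \ref{Thm:Main}. We may assume that $f(\alpha)$ is a cardinal of cofinality greater than $\alpha$ for every inaccessible $\alpha$. Replacing $j$ by the embedding of its derived extender, we may also assume that
\[ M=\{j(F)(a): F\colon\kappa\to V,\ a<\lambda\}. \]
This preserves closure under $\kappa$-sequences, since $M\models\lambda^\kappa=\lambda$. Let $U$ be the normal measure derived from $j$.

For $\alpha<\kappa$, put $\lambda_\alpha=f(\alpha)$ if $\alpha$ is inaccessible, and $\lambda_\alpha=\alpha^+$ otherwise. Put
\[ \theta_\alpha=\lambda_\alpha^+,\qquad\alpha^*=\lambda_\alpha^{+\omega},\qquad A_\alpha=H(\theta_\alpha), \]
all computed in $V$. Let $I$ be the least closed subset of $\kappa$ which contains $\aleph_\omega$ and is closed under $\alpha\mapsto\alpha^*$. It is a club of limit cardinals, and $\alpha^*$ is the successor of $\alpha$ in $I$.

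\begin{definition}
We define an iteration $\la\po_\beta:\beta\in I\cup\{\kappa\}\ra$ whose iterand at $\alpha\in I$ is $\dot\qo_\alpha*\dot\ro_\alpha$.
\begin{enumerate}
\item $\qo_\alpha$ is $\qo(\alpha,A_\alpha)$ if $\alpha$ is inaccessible, and is trivial otherwise.
\item $\ro_\alpha$ is the full support product of $\ko(\theta_\alpha)$, of the posets $\no(\lambda_\alpha^{+m})$ for $1\leq m<\omega$, and, if $\alpha$ is singular, of $\no(\alpha^+)$.
\end{enumerate}
A condition $p\in\po_\beta$ has a coordinate $(\dot q_\alpha,\dot r_\alpha)$ at every $\alpha\in I\cap\beta$. It also specifies a set $\supp(p)\subseteq I\cap\beta$ which is nonstationary in every inaccessible cardinal $\leq\beta$. For $\alpha\notin\supp(p)$ we require that $\dot q_\alpha$ is the weakest condition and that the $\ko$-component of $\dot r_\alpha$ has $u=*$. The order is the usual one, together with inclusion of supports.
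\end{definition}

So the records in the posets $\ro_\alpha$ have full support, and everything else has nonstationary support. Every regular $\mu\in(\aleph_\omega,\kappa)\setminus I$ carries an $\no(\mu)$-record, unless $\alpha^+<\mu\leq\lambda_\alpha$ for an inaccessible $\alpha\in I$.

We use one name of least rank from each equivalence class, so that $\po_\beta\in V_\kappa$ for $\beta<\kappa$. Limits and plainness are defined coordinatewise, using names. Say that $p$ \emph{reduces} a dense open set $O$ \emph{to} $\nu\in I$ if
\[ \{r\in\po_{\nu^*}:r^\frown(p\setminus\nu^*)\in O\} \]
is dense above $p\uhr\nu^*$.

\begin{lemma}[Fusion]\label{Lem:Fusion}
Let $\beta\in I\cup\{\kappa\}$ and $p\in\po_\beta$.
\begin{enumerate}
\item Given $\nu\in I\cap\beta$ and $\lambda_\nu$ many dense open sets, some $p'\geq p$ with $p'\uhr\nu^*=p\uhr\nu^*$ reduces all of them to $\nu$.
\item Suppose that $\beta$ is inaccessible and that $O_{\nu,a}$ is dense open for $\nu\in I\cap\beta$ and $a<\lambda_\nu$. Then there are $p'\geq p$ and a club $C\subseteq I\cap\beta$ such that $p'$ reduces $O_{\nu,a}$ to $\nu$ whenever $\nu\in C$ and $a<\lambda_\nu$.
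\item If $\beta$ is inaccessible, then it remains so. Every function from $\beta$ to $V$ in the extension has a \emph{short} name, that is, a name of size $\beta$ whose conditions lie in $\bigcup_{\nu<\beta}\po_\nu$. In particular, $2^\beta=\beta^+$ in the extension.
\item $\po_\beta$ is $\sigma$-closed, has size at most $\beta^+$, and preserves the regularity of $\beta^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\beta$. For $\alpha\in I\cap\beta$, the induction hypothesis and Corollary \ref{Cor:Q} show that the iterands at $\alpha$ are well defined. They also show that $\po_\alpha*\dot\qo_\alpha$ is $\alpha^{++}$-c.c., has size at most $\theta_\alpha$, and forces $\theta_\alpha^{<\theta_\alpha}=\theta_\alpha$.

(1) For one dense open set $O$, choose a maximal antichain of conditions $r\geq p\uhr\nu^*$, each with a plain tail $p_r$ such that $r^\frown p_r\in O$ extends $p$. Mix the tails along the antichain, and take the union of their supports. This is a legitimate support, since $|\po_{\nu^*}|$ is below every inaccessible element of $I\cup\{\kappa\}$ above $\nu$. Repeat this $\lambda_\nu$ many times, taking limits by Lemma \ref{Lem:Limits}.

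(2) Build a continuous sequence of plain conditions $p_i\geq p$, clubs $C_i\subseteq I\cap\beta$ disjoint from $\supp(p_i)$, and a continuous increasing sequence of ordinals $\nu_i$, for $i<\beta$. Start with $\nu_0\in C_0$. Obtain $p_{i+1}$ from $p_i$ by applying (1) at $\nu_i$ to the sets $O_{\nu_i,a}$, and choose $\nu_{i+1}\in\bigcap_{i'\leq i+1}C_{i'}$.

No $\nu_i$ ever enters a support. Consider the union of the supports at a limit stage $i\leq\beta$, with $\nu_\beta=\beta$. Below each ordinal less than $\nu_i$ it has stabilized. In $\nu_i$ it misses the club $\{\nu_{i'}:i'<i\}$. In each larger inaccessible it is a small union of nonstationary sets. So it is a legitimate support.

Coordinate $\alpha$ changes only at the steps $i$ with $\nu_i<\alpha$. These form an ordinal $\leq\alpha$, with equality only if $\alpha=\nu_\alpha$. In that case $\alpha$ is outside the supports, so only the $\ro_\alpha$-part changes. Hence Lemma \ref{Lem:Limits} provides all the limits, including the final one, $p'$. Take $C=\{\nu_i:i<\beta\}$.

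(3) By (1), every sequence of ordinals of length less than $\beta$ is added by some $\po_\nu$ with $\nu<\beta$. So $\beta$ remains inaccessible. For a short name, apply (2) to the sets of conditions deciding the values of the function at the ordinals $a<\nu$.

(4) Closure follows from Lemma \ref{Lem:Limits}, and the size is computed from GCH. If $\beta$ is inaccessible, then (3) shows that $\beta^+$ stays regular. If $\beta$ is singular, it is enough to see that every sequence of ordinals of length less than $\beta$ is added by a factor of size less than $\beta$. For a limit point $\beta$ of $I$ this follows from (1). For $\beta=\alpha^*$ it follows from Easton's lemma, applied to the product $\ro_\alpha$.
\end{proof}

In $M$, the first $\kappa$ stages of $j(\po_\kappa)$ form $\po_\kappa$, and $\kappa\in j(I)$. We use the subscript $\kappa$ for the objects of $M$ at this stage. Thus $\lambda_\kappa=\lambda$ and $A_\kappa=H(\lambda^+)^M$. If $G_\kappa$ is $\po_\kappa$-generic, then $M[G_\kappa]$ is closed under $\kappa$-sequences in $V[G_\kappa]$, by Lemma \ref{Lem:Fusion}(3). So the two models compute the same poset $\qo_\kappa=\qo(\kappa,A_\kappa)$.

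We will force with $\po_\kappa*\dot\qo_\kappa$ and at the same time add a key for the poset $\ko(\theta_\kappa)$ of $M$. A \emph{tentative key} for $p\in\po_\kappa$ is a function $t$ on a set in $U$, contained in $I\setminus\supp(p)$, such that $t(\alpha)$ is a $\po_\alpha*\dot\qo_\alpha$-name for a node which can replace $*$ in the $\ko$-component of $\dot r_\alpha$. Let $\dot r^{p,t}_\alpha$ be the result of this replacement, and let $\dot r_\kappa^{p,t}=j(\alpha\mapsto\dot r_\alpha^{p,t})(\kappa)$.

\begin{definition}\label{Def:P}
The conditions of $\po$ are the triples $\bp=(p,\dot q,t)$, where $(p,\dot q)\in\po_\kappa*\dot\qo_\kappa$, $\dot q\in M$, and $t$ is a tentative key for $p$. We put $(p',\dot q',t')\geq(p,\dot q,t)$ if $(p',\dot q')\geq(p,\dot q)$ and, in $M$,
\[ (p',\dot q')\Vdash\dot r_\kappa^{p',t'}\geq\dot r_\kappa^{p,t}. \]
We also write $\dot r^{\bp}_\alpha$ for $\dot r^{p,t}_\alpha$.
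\end{definition}

By Remark \ref{Rem:Escape}, $\po$ projects onto $\po_\kappa*\dot\qo_\kappa$. The \emph{limit} of an increasing sequence $\la(p_m,\dot q_m,t_m):m<\omega\ra$ is formed by taking limits in the first two components and letting $t(\alpha)$ name $\bigcup_mt_m(\alpha)$ if these nodes form a chain, and any node of the right length otherwise. It is an upper bound. So $\po$ is $\sigma$-closed, and its generic filters are countably directed.

From now on, $G\subseteq\po$ is generic, $G_\kappa*g$ is its projection, and $V_1=V[G_\kappa*g]$.

\begin{lemma}\label{Lem:NoSequences}
Every $\kappa$-sequence of ordinals in $V[G]$ belongs to $V_1$. All cardinals $\geq\kappa$ are preserved, and $V[G]\models2^\kappa=\lambda$.
\end{lemma}

\begin{proof}
Let $\po^+$ consist of the pairs $(p,t)$, ordered as in Definition \ref{Def:P} with $\dot q$ and $\dot q'$ trivial. By \L o\'s's theorem, the requirement on the tentative keys says that $p'\uhr\alpha$ forces $\dot r_\alpha^{p',t'}\geq\dot r_\alpha^{p,t}$ for $U$-almost all $\alpha$.

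The proofs of Lemma \ref{Lem:Fusion}(1) and (2) apply to $\po^+$ if we treat $t$ as part of the tail. When mixing, and at limits of length less than $\kappa$, we mix or take unions of the names $t(\alpha)$ on an intersection of fewer than $\kappa$ sets in $U$. At the final limit, normality of $U$ gives a set in $U$ of points $\alpha=\nu_\alpha$ at which $\la\dot r_\alpha^{p_i,t_i}:i<\alpha\ra$ is forced to be increasing. At these points coordinate $\alpha$ does not change after stage $\alpha$, and we let $t(\alpha)$ name $\bigcup_{i<\alpha}t_i(\alpha)$. It follows that every $\kappa$-sequence of ordinals added by $\po^+$ has a short name, and so belongs to $V[G_\kappa]$.

In particular, $\qo_\kappa$ is still $\qo(\kappa,A_\kappa)$ after forcing with $\po^+$. Apply Corollary \ref{Cor:Q}(2) there. The objects $T$ and $\la z_i:i<\kappa\ra$ belong to $V[G_\kappa]$, so every $\kappa$-sequence of ordinals added by $\po^+*\dot\qo_\kappa$ belongs to $V_1$.

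The map $((p,t),\dot q)\mapsto(p,\dot q,t)$ is a projection from a dense subset of $\po^+*\dot\qo_\kappa$ onto $\po$. Indeed, suppose that $(p',\dot q',t')\geq(p,\dot q,t)$. Let $t''(\alpha)$ name $t'(\alpha)$ if $\dot r_\alpha^{p',t'}\geq\dot r_\alpha^{p,t}$, and otherwise a node given by Remark \ref{Rem:Escape}. Then $(p',t'')\geq(p,t)$ in $\po^+$, and $(p',\dot q',t'')$ is equivalent to $(p',\dot q',t')$. This proves the first assertion.

It follows that $\kappa$ and $\kappa^+$ are preserved. Larger cardinals are preserved because $|\po^+|=\kappa^+$ and $\qo_\kappa$ is $\kappa^{++}$-c.c. Finally, $\lambda\leq|A_\kappa|\leq|j(\kappa)|\leq\lambda$. So Corollary \ref{Cor:Q}(2) and (3) give $\lambda\leq2^\kappa\leq(\lambda^\kappa)^{V}=\lambda$.
\end{proof}

\section{Lifting the embedding}\label{Sec:Lift}

Let $y$ be the function on places given by $g$. For $X\in V$ with $X\subseteq A_\kappa$ and $|X|\leq\kappa$, define
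\[ \sigma_X(\xi,j(z))=y(\xi,z)\qquad\text{for the places }(\xi,z)\in\kappa\times X. \]
Since $j\uhr X\in M$, we have $\sigma_X\in M[G_\kappa*g]$.

\begin{lemma}\label{Lem:Lift}
In $V[G]$, the embedding $j$ lifts to $j\colon V_1\to M[H*h]$, where:
\begin{enumerate}
\item $H\subseteq j(\po_\kappa)$ begins with $G_\kappa*g$, and is generated by conditions of the form $r^\frown(j(p)\setminus\kappa^*)$ with $r\in H\uhr\kappa^*$ and $p\in G_\kappa$.
\item $h$ is generated by the conditions $j(q)[\sigma_X]$ with $q\in g$.
\end{enumerate}
The derived measure $W$ is a normal measure in $V[G]$, and $j_W\uhr V_1$ is this lift.
\end{lemma}

\begin{proof}
The interpretations of the names $\dot r_\kappa^{\bp}$, $\bp\in G$, generate a filter on $\ro_\kappa$. We check that it is generic over $M[G_\kappa*g]$. A dense open set has a name $j(F)(\kappa,a)$ with $a<\lambda$, where each $F(\alpha,a')$ names a dense open subset of $\ro_\alpha$. For inaccessible $\alpha\in I$, Lemma \ref{Lem:Limits} shows that $\bigcap_{a'<\lambda_\alpha}F(\alpha,a')$ is forced to be dense. Given $(p,\dot q,t)$, extend $\dot r_\alpha^{p,t}$ into this intersection for each inaccessible $\alpha\in\dom(t)$. Store the new records in $p$ and the new nodes in $t$. By density, the filter meets the given set.

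This defines $H\uhr\kappa^*$. It contains $j(p)\uhr\kappa^*$ for all $p\in G_\kappa$, since $\kappa\notin j(\supp(p))$. Let $H$ be generated by the conditions in (1) with $r\geq j(p)\uhr\kappa^*$. A dense open subset of $j(\po_\kappa)$ has the form $j(F)(a)$ with $a<\lambda$, where each $F(a')$ is dense open. By Lemma \ref{Lem:Fusion}(2), there is $p\in G_\kappa$ such that $j(p)$ reduces it to $\kappa$. So $H$ is generic, and $j$ lifts to $V[G_\kappa]$.

The conditions in (2) form a directed set. A dense open subset of $j(\qo_\kappa)$ has the form $j(F)(a)$ with $F\in V[G_\kappa]$ and $a<\lambda$. Apply Lemma \ref{Lem:QFusion} to $O_\nu=\bigcap_{a'<\lambda_\nu}F(a')$, obtaining $q^*\in g$ by density, and let $X\in V$ cover $\bigcup_iX_i$. The $\kappa$th terms of $j(\la\nu_i\ra)$ and $j(\la X_i\ra)$ are $\kappa$ and $j[\bigcup_iX_i]$. Hence $j(q^*)[\sigma_X]\in j(F)(a)$. So $h$ is generic, and $j$ lifts to $V_1$.

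Every $z\in A_\kappa$ is the unique vertex whose column at stage $\kappa$ of $H$ equals $j(y_z)\uhr\kappa$. Thus $z=j(F)(\kappa)$ for some $F\in V_1$. Since $\lambda\subseteq A_\kappa$, the lift is the ultrapower of $V_1$ by $W$. The remaining assertions follow from Lemma \ref{Lem:NoSequences}.
\end{proof}

Let $j_n=j_{W^n}$, computed in $V[G]$. Put
\[ \kappa_n=j_n(\kappa),\qquad M_n=j_n(V),\qquad H_n*h_n=j_n(G_\kappa*g). \]
Let $i_n=j_n(j)\colon M_n[H_n*h_n]\to M_{n+1}[H_{n+1}*h_{n+1}]$. By elementarity, $i_n$ has the description given in Lemma \ref{Lem:Lift}. Put $\kappa_{-1}=0$, $\rho_0=1$ and $\rho_{n+1}=j_n(\lambda)$. Thus $\rho_{n+1}$ is $\lambda_{\kappa_n}$ as computed in $M_{n+1}$, and $\rho_n<\kappa_n$.

\begin{lemma}\label{Lem:Iterates}
For every $n<\omega$:
\begin{enumerate}
\item Every element of $M_n$ is $j_n(F)(a)$ for some $F\in V$ with domain $\kappa$ and some $a<\rho_n$.
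\item If $n\geq1$, then $H_n$ is generated by conditions $r^\frown(j_n(p)\setminus\kappa_{n-1}^*)$ with $r\in H_n\uhr\kappa_{n-1}^*$ and $p\in G_\kappa$.
\item Every place of $j_n(\qo_\kappa)$ belongs to $\dom(j_n(y^q))$ for some $q\in g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) follows by induction, since each element of $M_{n+1}$ is $i_n(F)(a)$ with $F\in M_n$ and $a<\rho_{n+1}$. For the inductive step in (2), apply Lemma \ref{Lem:Lift}(1) to $i_n$. If $p'\in H_n$ coincides with $j_n(p)$ from $\kappa_{n-1}^*$ on, then $i_n(p')$ coincides with $j_{n+1}(p)$ from $\kappa_n$ on.

For (3), let $(\xi,z)$ be a place. We first find a club $C\in V$ with $\xi\notin j_n(C)$. This is trivial if $\xi<\kappa$. Otherwise $\kappa_m<\xi<\kappa_{m+1}$ for some $m<n$, as $\cf(\xi)=\omega$. Write $\xi=j_{m+1}(F)(a)$ with $F\colon\kappa\to\kappa$ and $a<\rho_{m+1}$. Then $\xi\leq j_n(F')(\kappa_m)$, where $F'(\nu)=\sup F[\lambda_\nu]$, and we let $C$ be the set of closure points of $F'$.

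By (1), $z\in j_n(X)$ for some $X\subseteq A_\kappa$ of size $\kappa$ in $V$. By density, there is $q\in g$ such that $y^q$ is defined at all places in $(\kappa\setminus C)\times X$.
\end{proof}

By (2), if $\alpha\in j_n(I)$ and $\alpha>\kappa_{n-1}$, then $\alpha\in j_n(\supp(p))$ for some $p\in G_\kappa$. Moreover, the $\qo_\alpha$-generic of $H_n$ is generated by the coordinates at $\alpha$ of the conditions $j_n(p)$. Both statements are trivial for $n=0$.

\section{Keys in the generic extension}\label{Sec:Keys}

In this section and the next, $e=j_D$ for an arbitrary $\sigma$-complete ultrafilter $D\in V[G]$. Put
\[ M'=e(V),\qquad H'*h'=e(G_\kappa*g). \]
We do not assume that $M'\subseteq V$. Since $e(\po)$ is $\sigma$-closed in $M'$, the model $M'$ contains all its $\omega$-sequences from $V[G]$. Names occurring in $e(\bp)$ are interpreted by $H'$.

We shall prove three lemmas by changing the new top entries in the limit of an $\omega$-sequence. The following observation places such a modified limit in $G$.

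\begin{lemma}\label{Lem:Chain}
Let $\Sigma$ be an operation defined in $V$ which assigns an upper bound of $\la\bp_m:m<\omega\ra$ to each sequence $\la(\bp_m,F_m):m<\omega\ra$ with increasing $\bp_m\in\po$. Suppose that in $V[G]$ we assign to each $\bp\in G$ an extension $\bp'\in G$ and a set $F_{\bp}\in V$. Then, above any member of $G$, there is a sequence $\la\bp_m:m<\omega\ra$ in $G$ such that $\bp_{m+1}\geq\bp_m'$ and $\Sigma(\la(\bp_m,F_{\bp_m}):m<\omega\ra)\in G$.
\end{lemma}

\begin{proof}
Fix a name for the assignment. Let $\bp_0$ be any condition which extends the given one and forces that the name is as described. Choose $\bp_{m+1}\geq\bp_m$ which decides $\bp_m'$ and $F_{\bp_m}$ and extends the value decided for $\bp_m'$. The value of $\Sigma$ on the resulting sequence forces the conclusion. Now use density.
\end{proof}

\begin{lemma}\label{Lem:Heights}
Suppose that $\mu$ carries an $\no(\mu)$-record in $e(\po_\kappa*\dot\qo_\kappa)$. If this record is part of $\qo_\alpha$ with $\alpha<e(\kappa)$, assume that $\alpha\in e(\supp(p))$ for some $p\in G_\kappa$. Then the heights of this record in the conditions $e(\bp)$, $\bp\in G$, are cofinal in $\mu$. Moreover, the generic set $S\subseteq\mu$ given by $H'*h'$ is stationary in $V[G]$.
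\end{lemma}

\begin{proof}
Let $\delta(\bp)$ be the height in $e(\bp)$, and let $\eta=\sup_{\bp\in G}\delta(\bp)$. By density the supremum is not attained. Since $G$ is countably directed, $\cf(\eta)>\omega$.

Let $C\subseteq\eta$ be a club in $V[G]$. Choose $\bp'$ so that $C$ meets the interval $(\delta(\bp),\delta(\bp'))$. Let $\Sigma$ form the limit and then change the new top entry of every $\no$-record to $1$. This is allowed, because these entries are at ordinals of cofinality $\omega$. For the sequence given by Lemma \ref{Lem:Chain}, we get $\sup_m\delta(\bp_m)\in C\cap S$.

Thus $S\cap\eta$ is stationary in $V[G]$. Since $S$ does not reflect in $M'[H'*h']$, we must have $\eta=\mu$.
\end{proof}

\begin{lemma}[Transfer]\label{Lem:Transfer}
Suppose that $\gamma\in e(I)$ and that $\gamma\notin e(\supp(p))$ for all $p\in G_\kappa$. Let $g'$ be the $\qo_\gamma$-generic given by $H'$.
\begin{enumerate}
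\item Let $\vec\varphi=\la\varphi_\alpha:\alpha\in I\ra\in V$, where each $\varphi_\alpha$ is an instance of one fixed formula with $\po_\alpha*\dot\qo_\alpha$-names as parameters. If $M[G_\kappa*g]\models j(\vec\varphi)_\kappa$, then $M'[(H'\uhr\gamma)*g']\models e(\vec\varphi)_\gamma$. In particular, $\gamma\in e(B)$ for every $B\in U$.
\item The $\ro_\gamma$-generic given by $H'$ is generated by the interpretations $r_\gamma^{\bp}$ of the names $e(\alpha\mapsto\dot r_\alpha^{\bp})(\gamma)$, for $\bp\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\la Z_\zeta:\zeta<\theta_\gamma\ra$ and $x$ be the generic record and key of $\ko(\theta_\gamma)$ in $H'$. Let $\delta(\bp)$ be the height of this record in $e(\bp)$. Densely often, each $\ko(\theta_\alpha)$-record is at least as tall as the $\no(\theta_\alpha)$-record. So, by Lemma \ref{Lem:Heights}, the ordinals $\delta(\bp)$ are cofinal in $\theta_\gamma$.

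By the chain condition, each $\delta(\bp)$ is bounded by $e(F)(\gamma)$ for some $F\in V$ with $F(\alpha)<\theta_\alpha$. Composing with surjections from $\lambda_\alpha$ onto $F(\alpha)$, we see that every ordinal below $\theta_\gamma$ has the form $e(F')(\gamma,a)$ with $F'\in V$ and $a<\lambda_\gamma$. Now use names for enumerations of ${}^{<\theta_\alpha}\theta_\alpha$ in length $\theta_\alpha$. For each $\bp\in G$ we obtain $F_{\bp}\in V$, whose values $F_{\bp}(\alpha,a)$ are $\po_\alpha*\dot\qo_\alpha$-names for nodes, such that
\[ e(F_{\bp})(\gamma,a)\text{ names }x\uhr\delta(\bp)\quad\text{for some }a<\lambda_\gamma. \]
Choose $\bp'$ with $\delta(\bp')>\delta(\bp)$.

Work above a condition in $G$ whose first two components force $j(\vec\varphi)_\kappa$ over $M$, and beyond whose height $x\uhr\zeta\notin Z_\zeta$. Define $\Sigma$ as follows. Form the limit $(p,\dot q,t)$. For each $\alpha\in I\setminus\supp(p)$, if the $\ko$-record at $\alpha$ has a new top entry at height $\delta$, replace that entry by the set of all nodes of length $\delta$ of the form
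\[ \bigcup_{m<\omega}F_m(\alpha,a_m),\qquad\la a_m:m<\omega\ra\in{}^\omega\lambda_\alpha, \]
omitting $t(\alpha)$ in case $\alpha\in\dom(t)$ and $\varphi_\alpha$ holds. This describes a $\po_\alpha*\dot\qo_\alpha$-name for a set of size at most $\lambda_\alpha^\omega=\lambda_\alpha$. The result is an upper bound in $\po$: there are no keys to respect outside $\supp(p)$, and in $M$ it is forced that $j(t)(\kappa)$ is omitted.

Apply Lemma \ref{Lem:Chain}, and let $\delta=\sup_m\delta(\bp_m)$. The sequence of parameters $a_m$ representing the nodes $x\uhr\delta(\bp_m)$ belongs to $M'$. So $x\uhr\delta$ is one of the displayed unions at $\gamma$. Since $x\uhr\delta\notin Z_\delta$, it must have been omitted. Hence $e(\vec\varphi)_\gamma$ holds, and $e(t)(\gamma)$ names $x\uhr\delta$. This proves (1).

By (1), $\bp_1\geq\bp_0$ in $G$ implies $r_\gamma^{\bp_1}\geq r_\gamma^{\bp_0}$. We have just seen that, for cofinally many $\bp\in G$, the node of $r_\gamma^{\bp}$ is an initial segment of $x$. Therefore every $r_\gamma^{\bp}$ agrees with the generic objects, and belongs to the generic filter by Lemma \ref{Lem:Agree}. The heights of these conditions are cofinal in each of the countably many factors of $\ro_\gamma$. As $G$ is countably directed, (2) follows.
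\end{proof}

The last lemma of this section concerns the iterates $M_n$. It says that the true facts can be recognized in $V[G]$ from the record alone.

\begin{lemma}[No new keys]\label{Lem:NoNewKeys}
Let $n<\omega$. Let $\alpha$ be either $\kappa_n$, or an element of $j_n(I)$ above $\kappa_{n-1}$ which is inaccessible in $M_n$. Let $Z_\zeta$ and $b_d$ denote the generic objects of $\qo_\alpha$ given by $H_n*h_n$. Suppose that $\tau\in V[G]$ is a pattern of length $(\alpha^+)^{M_n}$ such that:
\begin{enumerate}
\item every proper initial segment of $\tau$ belongs to $M_n[H_n\uhr\alpha]$;
\item $\tau\uhr\zeta\notin Z_\zeta$ for all large $\zeta$.
\end{enumerate}
Then $\tau=(\ell,b_d,b_{d'})$ for some true fact $(\ell,d,d')$.
\end{lemma}

\begin{proof}
Suppose not, and let $\ell$ be the label of $\tau$. For $\bp\in G$, let $q^{\bp}$ be the $\qo_\alpha$-coordinate of $j_n(\bp)$, with height $\delta(\bp)$ and last component $b^{\bp}$. These heights are cofinal by Lemma \ref{Lem:Heights}. By Lemma \ref{Lem:Iterates}, every index which is not true is refuted by some $q^{\bp}$.

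Given $\bp$, choose $\bp'$ with $\delta(\bp')>\delta(\bp)$ such that, for every fact $(\ell,d,d')$ with $d,d'\in\dom(b^{\bp})$, either $q^{\bp'}$ refutes one of its indices or
\[ (\ell,b^{\bp'}(d),b^{\bp'}(d'))\neq\tau\uhr\delta(\bp'). \]
This is possible. Since $b^{\bp}$ is injective, at most one such fact matches $\tau$ at height $\delta(\bp)$. That fact is either not true, or its keys eventually depart from $\tau$. By Lemma \ref{Lem:Iterates}(1), we can also choose $F_{\bp}\in V$ such that $j_n(F_{\bp})(a)$ is a $j_n(\po_\kappa)\uhr\alpha$-name for $\tau\uhr\delta(\bp)$, for some $a<\rho_n<\alpha$.

Define $\Sigma$ as follows. Form the limit $(p,\dot q,t)$. Let $\beta\in\supp(p)\cup\{\kappa\}$ be inaccessible, and suppose that the $\qo_\beta$-coordinate $(y,s,c,b)$ of the limit has a new top entry at height $\delta$. Put into the top entry of $c$ all patterns of length $\delta$ of the form $\bigcup_mF_m(a_m)$, where $a_m<\beta$ and the $F_m(a_m)$ are $\po_\beta$-names for patterns. Omit the patterns $(\ell',b(d),b(d'))$ for facts $(\ell',d,d')$ with $d,d'\in\dom(b)$. At most $\beta$ patterns are added, and the result is an upper bound.

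Apply Lemma \ref{Lem:Chain}, starting high enough that (2) holds beyond $\delta(\bp_0)$, and let $\delta=\sup_m\delta(\bp_m)$. Then $\tau\uhr\delta$ is one of the unions at $\alpha$, so it must have been omitted. Thus it equals $(\ell,b(d),b(d'))$ for a fact whose indices the limit does not refute. These indices belong to $\dom(b^{\bp_m})$ for some $m$. This contradicts the choice of $\bp_m'$.
\end{proof}

\section{The classification of ultrafilters}\label{Sec:Classification}

An \emph{$n$-factor} of $e$ is an elementary embedding
\[ k\colon M_n[H_n*h_n]\to M'[H'*h'], \]
definable in $V[G]$, such that $k\circ j_n=e$ on $V_1$ and $k$ fixes all ordinals $\leq\rho_n$. Such a $k$ maps $M_n$ elementarily into $M'$. The map $e\uhr V_1$ is a $0$-factor.

\begin{theorem}\label{Thm:Step}
Suppose that $k$ is an $n$-factor of $e$ which moves some ordinal $\leq\kappa_n$. Then $\crit(k)=\kappa_n$, we have $\kappa_n\in e(B)$ for all $B\in U$, and $e$ has an $(n+1)$-factor.
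\end{theorem}

\begin{proof}
Let $\gamma=\crit(k)$. It is regular in $M_n$, and it is greater than both $\aleph_\omega$ and $\rho_n$.

\begin{claim}
$\gamma=\kappa_n$, and Lemma \ref{Lem:Transfer} applies to $e$ and $\gamma$.
\end{claim}

\begin{proof}
Suppose first that $\alpha<\gamma<\alpha^*$ for some $\alpha\in j_n(I)$. Then $\alpha\geq\kappa_{n-1}$, and if equality holds then $\gamma>\lambda_\alpha$. There are two cases.

If $\gamma$ carries an $\no$-record, then Lemma \ref{Lem:Heights} applies to $e$ and $k(\gamma)$. But the height of $e(\bp)$ at $k(\gamma)$ equals the height of $j_n(\bp)$ at $\gamma$. So all these heights are below $\gamma$, a contradiction.

Otherwise $\alpha>\kappa_{n-1}$ is inaccessible and $\alpha^+<\gamma\leq\lambda_\alpha$ in $M_n$. Since $2^\alpha=\alpha^+$ in $M_n[H_n\uhr\alpha]$, this model and $M'[H'\uhr\alpha]$ have the same $H(\alpha^+)$. Also, $k$ fixes the generic record and each generic key of $\qo_\alpha$. Now $\gamma$ is a vertex in $k(A_\alpha)$; let $b'_\gamma$ be its key. Apply Lemma \ref{Lem:NoNewKeys} to $(\ell,b'_\gamma,b'_\gamma)$, where $\ell$ is the formula expressing equality. We obtain $z\in A_\alpha$ with
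\[ b'_\gamma=b_z=k(b_z)=b'_{k(z)}. \]
So $\gamma=k(z)$, which is impossible for the critical point.

Hence $\gamma\in j_n(I)\cup\{\kappa_n\}$. Being regular, $\gamma$ is inaccessible in $M_n$ and is a limit of $j_n(I)$. So $\gamma\in e(I)$. For each $p\in G_\kappa$, the set $j_n(\supp(p))$ misses a club of $\gamma$ in $M_n$, and therefore $\gamma\notin e(\supp(p))$. Thus Lemma \ref{Lem:Transfer} applies, and $\gamma\in e(C)$ for every club $C\subseteq\kappa$ in $V$.

If $\gamma<\kappa_n$, then $\gamma\leq j_n(F)(\kappa_{n-1})$ for some $F\colon\kappa\to\kappa$ in $V$, as in the proof of Lemma \ref{Lem:Iterates}(3). (For $n=0$, take $F$ constant.) Then $\kappa_{n-1}<\gamma\leq e(F)(\kappa_{n-1})$, so $\gamma$ is not closed under $e(F)$. This is a contradiction.
\end{proof}

Let $g'$ be the $\qo_\gamma$-generic of $H'$. We will compare it with $h_n$, which is the $\qo_\gamma$-generic of $H_{n+1}$. We use the following form of the Transfer Lemma.

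\begin{quote}
$(\dagger)$ Let $Y\in V[G_\kappa]$ be a subset of $V_\kappa$, let $F\in V$ be a function on $\kappa$, and let $\psi$ be a formula. If $M[G_\kappa*g]\models\psi(Y,j(F)(\kappa),g)$, then $M'[(H'\uhr\gamma)*g']\models\psi(j_n(Y),e(F)(\gamma),g')$.
\end{quote}

To prove it, take a short name $\dot Y\subseteq V_\kappa$ for $Y$, and use the parameters $\dot Y\cap V_\alpha$ and $F(\alpha)$ in $\varphi_\alpha$. Since $\crit(k)=\gamma$, the part of $e(\dot Y)$ of rank below $\gamma$ is $j_n(\dot Y)$. Since $H'$ and $H_n$ coincide below each $\nu<\gamma$, its interpretation is $j_n(Y)$.

\begin{claim}\label{Claim:Record}
The generics $g'$ and $h_n$ have the same record, and
\[ H(\gamma^+)^{M'[H'\uhr\gamma]}\subseteq M_n[H_n]. \]
\end{claim}

\begin{proof}
The record of a condition $q\in g$ is coded by a subset of $\kappa$ in $V[G_\kappa]$. By $(\dagger)$, the record of $j_n(q)$ is an initial segment of the record of $g'$. Apply Lemma \ref{Lem:Heights} to $j_n$ and $\mu=(\gamma^+)^{M_n}$. It shows that the whole record of $h_n$ is an initial segment of that of $g'$, and that its $\no$-part is stationary in $\mu$ in $V[G]$. By nonreflection, the record of $g'$ cannot be longer. The second assertion now follows from Corollary \ref{Cor:Q}(4).
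\end{proof}

Let $\rho=\rho_{n+1}$. Write $A=j_n(A_\kappa)=H(\rho^+)^{M_{n+1}}$ and $A'=H(\theta_\gamma)^{M'}$. For the rest of the proof, $y$ and $b_d$ are the objects given by $h_n$, and $y'$ and $b'_d$ are those given by $g'$.

\begin{claim}\label{Claim:Local}
$A'=A$, $y'=y$, and $b'_d=b_d$ for every true index $d$.
\end{claim}

\begin{proof}
By Claim \ref{Claim:Record}, Lemma \ref{Lem:NoNewKeys} applies to $(\ell,b'_d,b'_{d'})$ for each fact $(\ell,d,d')$ which is true for $g'$. The equality label gives, for each $z\in A'$, a unique $\pi(z)\in A$ with $b'_z=b_{\pi(z)}$. The other formula labels show that $\pi$ preserves all formulas in two variables with constants for the ordinals $\leq\gamma$. Since finite tuples can be coded, $\pi\colon A'\to A$ is elementary, and it fixes $\gamma+1$ pointwise. The labels $(\xi,v)$ show that
\[ y'_z=y_{\pi(z)}\qquad\text{and}\qquad b'_{(\xi,z,v)}=b_{(\xi,\pi(z),v)}\ \text{ for }v=y'(\xi,z). \]
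It remains to show that $\pi$ is onto, since an isomorphism of transitive sets is the identity.

Let $z\in A$. The column $y_z=k(y_z)\uhr\gamma$ belongs to $M'[H'*h']$. The forcing after $\qo_\gamma$ adds no subsets of $\gamma$, so $y_z\in M'[(H'\uhr\gamma)*g']$. By Corollary \ref{Cor:Q}(2), it is computed from some $T\in H(\gamma^+)^{M'[H'\uhr\gamma]}$ and the columns $y'_{z_i}$, $i<\gamma$. By Lemma \ref{Lem:Fusion}(3), after enlarging and reindexing, we may assume that $\la z_i:i<\gamma\ra$ belongs to $M'$, and hence to $A'$. Then
\[ \la\pi(z_i):i<\gamma\ra=\pi(\la z_i:i<\gamma\ra)\in A\subseteq M_n. \]
Also $T\in M_n[H_n]$. So $y_z$ belongs to the extension of $M_n[H_n]$ by the columns $y_{\pi(z_i)}$. By Corollary \ref{Cor:Q}(3), $z=\pi(z_i)$ for some $i$.
\end{proof}

In particular $\rho$, the largest cardinal of $A$, equals $\lambda_\gamma$ as computed in $M'$. So $\rho<k(\gamma)$.

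\begin{claim}\label{Claim:Extender}
$k(B)\cap\rho=i_n(B)\cap\rho$ for every $B\subseteq\gamma$ in $M_n$.
\end{claim}

\begin{proof}
Write $B=j_n(F)(a)$ with $F\colon\kappa\to\mathcal P(\kappa)$ in $V$ and $a<\gamma$. For $q\in g$, put
\[ Y_q=\{(\xi,a',v):a'<\kappa\text{ and }y^q(\xi,\,j(F(a'))\cap\lambda)=v\}\in V[G_\kappa]. \]
In $M[G_\kappa*g]$, the generic function takes the value $v$ at $(\xi,j(F)(a')\cap\lambda_\kappa)$ for each $(\xi,a',v)\in Y_q$. By $(\dagger)$, and since $e(F)(a)=k(B)$,
\[ (\xi,a,v)\in j_n(Y_q)\ \Longrightarrow\ y'(\xi,\,k(B)\cap\rho)=v. \]
By elementarity, the left side says that $j_n(y^q)(\xi,\,i_n(B)\cap\rho)=v$. By Lemma \ref{Lem:Iterates}(3), as $q$ varies this covers the entire column. Hence
\[ y'_{k(B)\cap\rho}=y_{i_n(B)\cap\rho}. \]
Since $y'=y$ and distinct vertices have distinct columns, the claim follows.
\end{proof}

By Claim \ref{Claim:Extender}, the formula
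\[ k'(i_n(F)(a))=k(F)(a)\qquad(F\in M_n,\ \dom(F)=\gamma,\ a<\rho) \]
defines an elementary embedding $k'\colon M_{n+1}\to M'$ with $k'\circ i_n=k$ on $M_n$. It fixes the ordinals below $\rho$. It also fixes $\rho$, which is $\lambda_\gamma$ in both models. So it fixes the subsets of $\rho$, and hence every element of $A$. We now lift $k'$, checking at each stage that it maps one generic filter into the other.

\begin{itemize}
\item \emph{Below $\gamma$.} If $p\in H_{n+1}\uhr\gamma=H_n$, then $k'(p)=p=k(p)\uhr\gamma\in H'\uhr\gamma$.
\item \emph{At $\qo_\gamma$.} A condition in $h_n$ has a name in $A$, so it is fixed by $k'$. By Claims \ref{Claim:Record} and \ref{Claim:Local}, it agrees with the generic objects of $g'$. It belongs to $g'$ by Lemma \ref{Lem:Agree}.
\item \emph{At $\ro_\gamma$.} Lemma \ref{Lem:Transfer}(2) applies at $\gamma$ to both $j_{n+1}$ and $e$. Since $k'\circ j_{n+1}=e$ on $V$ and $k'(\gamma)=\gamma$, the generators of the first filter are mapped to the generators of the second.
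\item \emph{From $\gamma^*$ to $\kappa_{n+1}$.} Use Lemma \ref{Lem:Iterates}(2) and $k'(j_{n+1}(p))=e(p)\in H'$. After this stage, $k'\circ i_n=k$ on $M_n[H_n]$.
\item \emph{At the last stage.} The filter $h_{n+1}$ is generated by the conditions $i_n(q)[\sigma_X]$ with $q\in h_n$. Their images are $k(q)[k'(\sigma_X)]$. As $\sigma_X$ has size at most $\gamma$, the function $k'(\sigma_X)$ is its pointwise image. It sends $(\xi,k(z))$ to $y(\xi,z)$, so it is contained in $k(y)$, the generic function of $h'$. Since $k(q)\in h'$, Lemma \ref{Lem:Agree} gives $k(q)[k'(\sigma_X)]\in h'$.
\end{itemize}
The lifted $k'$ is an $(n+1)$-factor of $e$.
\end{proof}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By Lemmas \ref{Lem:NoSequences} and \ref{Lem:Lift}, only the classification remains. Let $D\in V[G]$ be a $\sigma$-complete ultrafilter on $\kappa$, and let $e=j_D$. Starting from the $0$-factor, apply Theorem \ref{Thm:Step} as long as possible.

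Suppose that this never stops. Then $\kappa_n\in e(C)$ for every $n$ and every club $C\subseteq\kappa$ in $V$. Since $\cf(e(\kappa))>\omega$, the ordinal $\gamma=\sup_n\kappa_n$ also belongs to every such $e(C)$. So $\gamma\in e(I)$, and $\gamma\notin e(\supp(p))$ for all $p\in G_\kappa$. By Lemma \ref{Lem:Transfer}(1), $\gamma$ is inaccessible in $M'$. This is impossible, because $\la\kappa_n:n<\omega\ra\in M'$.

Thus, for some $n$, there is an $n$-factor $k$ which fixes all ordinals $\leq\kappa_n$. Then $a=[\mathrm{id}]_D<e(\kappa)=\kappa_n$. All subsets of $\kappa$ and of $\kappa^n$ belong to $V_1$, so
\[ D=\{X\subseteq\kappa:a\in j_n(X)\},\qquad W^n=\{X\subseteq\kappa^n:\la\kappa_0,\dots,\kappa_{n-1}\ra\in e(X)\}. \]
Each of $D$ and $W^n$ is therefore Rudin--Keisler below the other, and they are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Equi}]
Statement (3) implies (2), and (2) gives an inner model of (1) by Theorem \ref{Thm:Mitchell}.

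Suppose that (1) is consistent. By passing to a canonical inner model and truncating it, we may start from a model of $V=K$ with no inner model with a strong cardinal, in which $o(\kappa)=\kappa^{++}$ and $\kappa$ is the largest measurable cardinal. Force as in Theorem \ref{Thm:Gitik}, and then as in Theorem \ref{Thm:Main} with $\lambda=\kappa^{++}$. In the final model $2^\kappa=\kappa^{++}$, and every $\sigma$-complete ultrafilter on $\kappa$ is equivalent to a power of $W$. By Theorem \ref{Thm:Core} and Lemma \ref{Lem:OnKappa}, every $\sigma$-complete ultrafilter is equivalent to one on $\kappa$. So the final model satisfies (3).
\end{proof}

\end{document}
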